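# Global bifurcation, hysteresis and uniform mesa asymptotics in a nonlocal adhesion model with population pressure and degenerate mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-peaked steady states of a nonlocal adhesion model on a circle, with pressure $u^m$ and adhesion strength $a$. Makida and Murakawa classified the first bifurcation by a formal expansion, observed a fold numerically, and obtained a weak mesa limit at fixed $a$. We prove the corresponding global picture, with constants independent of $m\ge1$. Let $a_c$ be the linear instability threshold. There is a constant $\Lambda$ such that no single-peaked pattern exists for $a\le a_c/\Lambda$, while exactly one exists for $a\ge\Lambda a_c$. This pattern is the only global energy minimizer up to translation. A continuum joins it to the bifurcation point, and this continuum turns whenever the bifurcation is subcritical. The pattern lies within $C/(m(1+a))$ in $L^1$ of an explicit mesa, even when $a$ is exponentially small. Finally, the ratio of the energetic transition point to $a_c$ converges as $m\to\infty$ to a variational constant independent of the mean density. For the tent kernel this constant is less than one, so bistability persists in the limit.

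## 1. Introduction

Adhesive cells gather into dense clusters with sharp boundaries. A model of this process should explain when a uniform population starts to aggregate, whether the onset is gradual or abrupt, and which aggregate is finally selected. The last two questions concern states far from the uniform one.

Continuum descriptions of adhesion by nonlocal advection go back to Armstrong–Painter–Sherratt [2]. Population pressure and density saturation were incorporated in [3]. We consider the one-dimensional periodic model

$$
u_t=\big(u\,(u^m)_x\big)_x-a\big(u(1-u^m)(K*u)_x\big)_x . \tag{1.1}
$$

Here $u\in[0,1]$ is the cell density, with mean $\bar u\in(0,1)$. The exponent $m\ge1$ measures the stiffness of the pressure, $a>0$ is the adhesion strength, and $K$ is an attractive kernel.

Makida–Murakawa [1] computed the instability threshold $a_c$ and, by multiple scales, the Landau coefficient. They showed that this coefficient is negative for large $m$ when the second-harmonic response ratio lies in $[0,1)$, and they found a fold numerically. For fixed $a$, they proved that minimizers converge weakly along subsequences, as $m\to\infty$, to minimizers of a constrained energy. For positive semidefinite kernels, at least one minimizer of that energy is a characteristic function.

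These results concern very different scales. The threshold $a_c$ is exponentially small in $m$, whereas the $O(1/m)$ energy estimate in [1] is informative only when $ma$ is large. We cover the whole range of $a$.

Our first aim is to make the local classification rigorous and sharp. Theorem 3.1 justifies the Landau criterion and gives the optimal exponent in [1, Theorem 4.3].

Our second and main aim is the global diagram. Theorem 4.1 confines all multiplicity of single-peaked patterns to an interval $(a_c/\Lambda,\Lambda a_c)$, with $\Lambda$ independent of $m$. It also connects the local branch to a unique large-amplitude branch. Theorem 4.3 determines the limiting relative size of the interval on which the uniform state is only metastable.

Global branches were studied by Buttenschön–Hillen [4] for adhesion with linear diffusion. Wang–Xu [5] and Carrillo–Chen–Wang–Wang–Zhang [6] treated chemotaxis systems, whose steady states solve differential equations. In the whole space, Delgadino–Yan–Yao [7] proved uniqueness for entropies with convex derivative. On the circle no such unconditional statement holds, by Theorem 4.1(iv). Our uniqueness proof uses a comparison of pressures instead. It applies even when the aggregate interacts with itself across a hole of width $O(1/m)$. Transition points on the torus were studied in [8, 9], and Mun–Rosenzweig [10] obtained sharp continuity criteria for linear diffusion from the Lebedev–Milin inequality.

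Our third aim is a quantitative mesa limit. The limits of Carrillo–Gvalani [9], Craig–Topaloglu [11] and [1] are taken at fixed interaction strength. Theorem 5.1 gives strong convergence, uniformly in $a$, at a rate that is optimal in $m$. It also produces mesas of every height between $\bar u$ and $1$.

Section 2 fixes the setting. Sections 3, 4 and 5 treat the local bifurcation, the global structure and the mesa limit, and Section 6 lists what remains open. The longer proofs are in the appendices.

## 2. Model and basic structure

### 2.1. Kernel

Let $\Omega=\mathbb R/2L\mathbb Z$ and $k=\pi/L$, and write $\langle f\rangle$ for the average over $\Omega$. We assume throughout:

**(K)** $K$ is even and Lipschitz on $\Omega$, and nonincreasing on $[0,L]$. There are $\gamma\in\{0,1\}$, $c_0>0$ and $r_0\in(0,L]$ such that $-K'(r)\ge c_0r^\gamma$ a.e. on $(0,r_0)$. If $\gamma=1$, then $K'$ is Lipschitz on $\Omega$.

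For $L\ge1$ this covers five of the six kernels in [1, Table 1]. The tent kernel $(1-|x|)_+$, the quadratic tent and the screened Poisson kernel have $\gamma=0$. The Gaussian and the raised cosine have $\gamma=1$.

Put
$$
\widehat K_n=\int_\Omega K\cos nkx\,dx=\frac2{nk}\int_0^L(-K')\sin nkx\,dx,\qquad \kappa_n=\frac{\widehat K_n}{\widehat K_1},\qquad \kappa=\kappa_2 .
$$
Then $\widehat K_1>0$. For $n\ge2$ we have $|\kappa_n|<1$, because $|\sin n\theta|<n\sin\theta$ on $(0,\pi)$.

For $x,y\in[0,L]$, set $t=|x-y|$ and $\sigma=\min\{x,y,L-x,L-y\}$. Then $t+2\sigma\le L$, and
$$
G(x,y):=K(x-y)-K(x+y)=K(t)-K(t+2\sigma)\ge0. \tag{2.1}
$$
The inequality is strict if $\sigma>0$ and $t<r_0$. If $u$ is even and nonincreasing on $[0,L]$, and $\nu=-du$, then
$$
-(K*u)'(x)=\int_0^LG(x,y)\,\nu(dy). \tag{2.2}
$$
This use of a positive kernel for the differentiated equation follows Burger–Di Francesco–Franek [12].

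Every even $w\in L^1$ satisfies
$$
|(K*w)'(x)|\le C(L-x)^\gamma\|w\|_1,\qquad 0\le x\le L. \tag{2.3}
$$
For $\gamma=1$ this holds because $(K*w)'$ is Lipschitz and vanishes at $L$.

**Convention.** The positive constants $c,C,\Lambda$ depend only on $K$, $L$ and $\bar u$, never on $m$ or $a$. We write $X\asymp Y$ for $cY\le X\le CY$.

### 2.2. Energy and thresholds

On $\mathcal A=\{0\le u\le1,\ \langle u\rangle=\bar u\}$, the energy of (1.1) is
$$
E[u]=\int_\Omega F(u)-\frac a2\int_\Omega u\,K*u,\qquad F(u)=-\int_0^u\log(1-s^m)\,ds .
$$
It has a minimizer [1, Proposition 5.2]. The function $F''(u)=mu^{m-1}/(1-u^m)$ is increasing. The linear instability threshold [1, Theorem 3.1] is
$$
a_c=F''(\bar u)/\widehat K_1\asymp m\bar u^m,\qquad\text{and we write }\ \alpha=a/a_c. \tag{2.4}
$$

The difference $E[u]-E[\bar u]$ is affine in $a$ and nonnegative at $a=0$. Hence there is a *transition point* $a_*$ such that $\bar u$ minimizes $E$ exactly when $a\le a_*$. The second variation gives $a_*\le a_c$.

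### 2.3. Single-peaked steady states

Let $\mathcal A^\downarrow$ be the set of even elements of $\mathcal A$ that are nonincreasing on $[0,L]$. A *pattern* is a nonconstant continuous $u\in\mathcal A^\downarrow$ that is a stationary distributional solution of (1.1).

For $u\in L^1$, define
$$
S(u)=\phi(aK*u-\lambda),\qquad \phi(p)=(1-e^{-p_+})^{1/m},
$$
where $\lambda$ is the unique number for which $\langle S(u)\rangle=\bar u$. By monotonicity, $\lambda$ is a 1-Lipschitz function of $aK*u$ in the supremum norm. Thus $S:L^1\to C(\Omega)$ is continuous and compact. By (2.2), it preserves $\mathcal A^\downarrow$.

The patterns are exactly the nonconstant fixed points of $S$ in $\mathcal A^\downarrow$. Indeed, the flux of a pattern is constant and odd, hence zero. Therefore $(1-u^m)e^{aK*u}$ is constant on the arc $\{u>0\}$. This constant is nonzero because $u$ is continuous and $u\not\equiv1$. Since $K*u$ is nonincreasing on $[0,L]$, we obtain
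$$
F'(u)=(aK*u-\lambda)_+\quad\text{on }\Omega. \tag{2.5}
$$
The converse follows by differentiation.

Pointwise minimization shows that $S(u)$ is the unique minimizer in $\mathcal A$ of $J_u(v)=\int_\Omega(F(v)-av\,K*u)$. For $u\in\mathcal A$, the quantity $D(u)=J_u(u)-J_u(S(u))\ge0$ therefore vanishes exactly at fixed points. Convexity of $F$ gives
$$
E[u+t(S(u)-u)]\le E[u]-tD(u)+Cat^2,\qquad 0\le t\le1. \tag{2.6}
$$
In particular, every minimizer is a fixed point of $S$.

**Lemma 2.1.** *A pattern with support $[-\ell,\ell]$, $\ell\le L$, satisfies $\ell\ge\bar uL$ and $u'<0$ on $(0,\ell)$. Every nonconstant minimizer of $E$ is a translate of a pattern.*

See Appendix A for the proof.

## 3. Local bifurcation and sharp classification

### 3.1. Direction of the bifurcation

Define
$$
\beta=\frac{m-1+\bar u^m}{1-\bar u^m},\qquad 
\mathcal B=\frac{1-2\kappa}{1-\kappa}\,\beta^2-(m-1)(\beta+1). \tag{3.1}
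$$
Substituting $\Phi=m-\beta$ in the formula of [1] shows that this is the function denoted there by $\mathcal B$. In this form it is clear that $\mathcal B<0$ for all $m$ and $\bar u$ when $\kappa>1/2$.

**Theorem 3.1 (Local branch and optimal exponent).**

(i) *Near $(a_c,\bar u)$ in $\mathbb R\times C(\Omega)$, the nonconstant even steady states of mean $\bar u$ are the points with $s\ne0$ of a smooth curve*
$$
u_s=\bar u+s\cos kx+O(s^2),\qquad a(s)=a_c\Big(1+\frac{\mathcal B}{8\bar u^2}s^2+O(s^4)\Big).
$$

(ii) *If $\mathcal B<0$, then $a_*<a_c$.*

(iii) *We have $\mathcal B<0$ for every $\kappa\in[0,1)$ if and only if $m>m_c(\bar u)$. Here $m_c$ is the unique root in $(1,\infty)$ of*
$$
\chi(m):=(m+2)\bar u^m+\frac{\bar u^{2m}}{m-1}=1 .
$$

*Proof.* (i) Let $X$ be the space of even continuous functions of mean zero, and put $F_j=F^{(j)}(\bar u)$. For small $w\in X$, the steady equation is
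$$
F'(\bar u+w)-\langle F'(\bar u+w)\rangle-aK*w=0 .
$$
Its linearization at $(a_c,0)$ is Fredholm of index zero, with kernel spanned by $\cos kx$. Transversality holds because $\widehat K_1\ne0$. The Crandall–Rabinowitz theorem [13] gives the curve, and translation by $L$ shows that $a(s)$ is even.

At order $s^2$ we find the term $\xi s^2\cos2kx$, with $\xi=-F_3/(4F_2(1-\kappa))$. The $\cos kx$ component at order $s^3$ then gives
$$
(a(s)-a_c)\widehat K_1=\frac{s^2}8\Big(F_4-\frac{F_3^2}{F_2(1-\kappa)}\Big)+O(s^4).
$$
Differentiating $\log F''$ twice yields $\bar uF_3/F_2=\beta$ and $\bar u^2F_4/F_2=2\beta^2-(m-1)(\beta+1)$. This proves (i).

(ii) At $a=a_c$, take $u=\bar u+s\cos kx+\xi s^2\cos2kx$. Then
$$
\frac{E[u]-E[\bar u]}{2L}=\Big(\frac{F_2(1-\kappa)\xi^2}4+\frac{F_3\xi}8+\frac{F_4}{64}\Big)s^4+O(s^5)=\frac{F_2\mathcal B}{64\bar u^2}s^4+O(s^5),
$$
which is negative for small $s\neq0$.

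(iii) The function $\mathcal B$ decreases in $\kappa$, so only $\kappa=0$ matters. There $\mathcal B>0$ for $m=1$. For $m>1$ and $v=\bar u^m$, we have $(1-v)^2\mathcal B=(m-1)(\chi-1)$. The function $\chi$ tends to $\infty$ as $m\downarrow1$ and to $0$ as $m\to\infty$. Wherever $\chi=1$ we have $v<1/3$, and hence $\chi'\le v+\frac{m+2}m v\log v<0$. So $\chi$ crosses the value $1$ exactly once. ∎

### 3.2. Closed form for the tent kernel with $m=1$

The branches computed numerically in [1] can be written explicitly. The tent kernel also governs travelling waves in atomic chains, as noted by Herrmann–Matthies [14]. For $m=1$ the relevant chain is the Toda lattice, and the formula below is Toda's periodic wave [15] in the present variables.

**Proposition 3.2.** *Let $m=1$, let $K$ be the tent kernel with $L\ge1$, and put $\theta=\pi/(2L)$. For $0<q<1$, set*
$$
a(q)=a_c\Big(1-8\sin^2\theta\sum_{n\ge1}\frac{nq^{2n}\cos2n\theta}{1-q^{2n}}\Big),\qquad
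u_q=\bar u-\frac{8\theta^2}{a(q)}\sum_{n\ge1}\frac{n(-q)^n}{1-q^{2n}}\cos nkx .
$$
*Whenever $u_q(L)\ge0$, the function $u_q$ is a pattern for $a=a(q)$.*

*Proof.* Let $\wp$ be the Weierstrass function with half-periods $L$ and $\omega=iL\log(1/q)/\pi$. Its Fourier series, together with $a_c(1-\bar u)=\theta^2/\sin^2\theta$, gives
$$
V(x):=a(q)(1-u_q(x))=\wp(1)-\wp(x+L+\omega).
$$
The right side is even, positive, and increasing on $[0,L]$. In particular, its mean $a(q)(1-\bar u)$ is positive. The addition formula
$$
\partial_z^2\log(\wp(1)-\wp(z))=2\wp(z)-\wp(z+1)-\wp(z-1)
$$
says that $(\log V)''=(K*V)''$, since $K''=\delta_1+\delta_{-1}-2\delta_0$. By periodicity, $\log V-K*V$ is constant, which gives (2.5). ∎

At the borderline size $L=2$, where $\mathcal B=0$, we obtain $a(q)=a_c(1+8q^4+O(q^8))$. This degenerate bifurcation is therefore supercritical.

## 4. Global bifurcation structure

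### 4.1. Uniqueness, continuation and bistability

**Theorem 4.1 (Global structure, uniformly in $m$).** *There is $\Lambda=\Lambda(K,L,\bar u)>1$ such that the following statements hold for every $m\ge1$.*

(i) *If $a\le a_c/\Lambda$, there is no pattern, and $\bar u$ is the only minimizer of $E$.*

(ii) *If $a\ge\Lambda a_c$, there is exactly one pattern $U_a$. The minimizers of $E$ in $\mathcal A$ are precisely its translates.*

(iii) *There is a closed connected set $\mathcal C\subset\mathbb R\times C(\Omega)$, consisting of $(a_c,\bar u)$ and patterns, that contains $(a(s),u_s)$ for small $s>0$ and $(a,U_a)$ for all $a\ge\Lambda a_c$. The parameter $a$ attains a minimum $a_f$ on $\mathcal C$. If $\mathcal B<0$, then $a_c/\Lambda<a_f<a_c$.*

(iv) *If $a_*<a<a_c$, then $\bar u$ is a strict local minimizer in $\mathcal A$ for the $L^1$ distance, and there are patterns $u_\pm$ with $E[u_-]<E[\bar u]<E[u_+]$.*

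Thus a subcritical branch reaches a leftmost point and joins the unique large-amplitude branch. The proof rests on estimates valid for every pattern. For $\alpha\ge e$, put
$$
\tau=\min\Big\{1,\frac{\log\alpha}m\Big\}\in\Big[\frac1m,1\Big].
$$

**Proposition 4.2 (Uniform profile estimates).** *Let $u$ be a pattern with support $[-\ell,\ell]$, and let $p=F'(u)$.*

(a) *We have $\alpha\ge c$ and $\max u-\bar u\le C\alpha/m$.*

(b) *There is $\Lambda_0=\Lambda_0(K,L,\bar u)\ge e$ such that, for $\alpha\ge\Lambda_0$ and $0\le x\le\ell$,*
$$
L-\ell\asymp\tau,\qquad p(x)\asymp a\tau\rho(x),\qquad\text{where }\ \rho(x)=\int_x^\ell(L-y)^\gamma dy. \tag{4.1}
$$

This is proved in Appendix B. Parts (iii) and (iv) of the theorem are proved in Appendix C.

*Proof of Theorem 4.1(i) and (ii).* Part (i) follows from Proposition 4.2(a) and Lemma 2.1. For $a>a_c$, minimizers are nonconstant, so they are translates of patterns. It remains to prove uniqueness for large $\alpha$.

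Let $u_0,u_1$ be patterns with $\alpha\ge\Lambda_0$ and $\ell_0\le\ell_1$, and put $w=u_0-u_1$. Since $\ell_i<L$, (2.5) gives $p_i=a(K*u_i-K*u_i(\ell_i))$ on $[0,\ell_i]$. Moreover $K*u_1(\ell_0)\ge K*u_1(\ell_1)$. For $0\le x\le\ell_0$, (2.3) and (4.1) therefore yield
$$
p_0(x)-p_1(x)\le a\big(K*w(x)-K*w(\ell_0)\big)\le Ca\|w\|_1\rho_1(x)\le\varepsilon p_1(x),
$$
where $\varepsilon=C\|w\|_1/\tau$. Since $p_0$ vanishes beyond $\ell_0$, we have $p_0\le(1+\varepsilon)p_1$ on all of $\Omega$.

The function $\phi$ is increasing and concave on $[0,\infty)$. Hence, on $\{p_1>0\}$,
$$
w\le\varepsilon p_1\phi'(p_1)=\frac\varepsilon m\,\frac{p_1}{e^{p_1}-1}\,u_1 ,
$$
and $w=0$ elsewhere. The two masses agree, so
$$
\|w\|_1=2\int_\Omega w_+\le\frac{CI}{m\tau}\|w\|_1,\qquad I=\int_0^{\ell_1}\frac{p_1}{e^{p_1}-1}\,dx\le L. \tag{4.2}
$$

If $\tau<1$, then $m\tau=\log\alpha$. If $\tau=1$, then (4.1) gives $p_1\ge ca(\ell_1-x)$, so that $I\le C/(1+a)$, while (2.4) gives $\log\alpha\le\log a+Cm\le Cm(1+a)$. In both cases the factor in (4.2) is at most $C/\log\alpha$. It is less than one when $\alpha\ge\Lambda$ with $\Lambda$ large, and then $w=0$. ∎

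### 4.2. Persistence of hysteresis for large nonlinear exponents

For a bounded real function $f$, write $\hat f_n=\langle fe^{-inkx}\rangle$ and $\mathcal Q(f)=\sum_{n\ge1}\kappa_n|\hat f_n|^2$. Define
$$
\alpha_\infty=\inf\Big\{\frac{\langle e^f\rangle-1}{\mathcal Q(f)}:\ f\in L^\infty(\Omega),\ \langle f\rangle=0,\ \mathcal Q(f)>0\Big\}.
$$
This constant does not involve $\bar u$.

**Theorem 4.3 (Asymptotics of the transition point).** *For every $\bar u\in(0,1)$,*
$$
\lim_{m\to\infty}\frac{a_*}{a_c}=\alpha_\infty,\qquad 
\frac1{\sum_{n\ge1}(\kappa_n)_+}\le\alpha_\infty\le\frac{1.55}{\sum_{n\ge1}\kappa_n}.
$$
*If the first nonzero term of $\kappa_2,\kappa_3,\dots$ is positive, then $\alpha_\infty<1$.*

The proof is in Appendix D. Evaluating the Fourier series of $K$ at the origin gives $\sum_{n\ge1}\kappa_n=L(K(0)-\langle K\rangle)/\widehat K_1>0$.

For the tent kernel with $L\ge1$, all $\kappa_n$ are nonnegative and $\kappa_2+\kappa_3>0$. Hence $\alpha_\infty<1$, and
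$$
\frac1{L-\frac12}\le\lim_{m\to\infty}\frac{a_*}{m\bar u^{m-1}}\le\frac{1.55}{L-\frac12}.
$$
For $L=5$ and large $m$, aggregates already have lower energy than the uniform state at $a=0.35\,a_c$. In particular, $\Lambda$ in Theorem 4.1 cannot be replaced by $1+o(1)$ as $m\to\infty$.

**Remark 4.4.** A positive Landau coefficient does not exclude bistability. Take the tent kernel with $L=1$, so that $\kappa=0$, and let $\bar u^m=1/m$. Then $\chi>1$, so $\mathcal B>0$. The upper bound in Appendix D uses only $\bar u^m\to0$, so $\limsup a_*/a_c\le\alpha_\infty<1$. For large $m$, Theorem 4.1(iv) thus gives two patterns below a supercritical bifurcation point.

## 5. Mesa limit at all adhesion strengths

For $h\in[\bar u,1]$, let
$$
\Pi_h=h\,\mathbf 1_{\{|x|<\bar uL/h\}}
$$
be the mesa of height $h$ and mean $\bar u$. We enlarge $\Lambda$ if necessary.

**Theorem 5.1 (Uniform mesa asymptotics).**

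(i) *For all $m\ge1$ and $a\ge\Lambda a_c$, the height $H=\min\{1,(a\tau)^{1/m}\}$ lies in $[\bar u,1]$, and*
$$
\|U_a-\Pi_H\|_1\le\frac C{m(1+a)} .
$$

(ii) *For all $m\ge1$ and $a>0$, every pattern $u$, and every minimizer $u$ after a translation, satisfies*
$$
\|u-\Pi_{h(a)}\|_1\le C\,\frac{\log2m}m,\qquad h(a)=\min\{1,\max\{\bar u,a^{1/m}\}\}.
$$

(iii) *Fix $a>0$, and put $p_\infty=a\big(K*\Pi_1-K*\Pi_1(\bar uL)\big)$. Then*
$$
\lim_{m\to\infty}m\|U_a-\Pi_1\|_1=-2\int_{-\bar uL}^{\bar uL}\log\big(1-e^{-p_\infty(x)}\big)\,dx\in(0,\infty).
$$

The proof is in Appendix E. Part (iii) shows that the order $1/m$ in (i) is optimal.

Together with (4.1), the theorem describes how the mesa develops when $m$ is large.

- For $a=\alpha a_c$ with $\alpha\ge\Lambda$ fixed, a hole of width comparable to $(\log\alpha)/m$ opens in an almost uniform population.
- For $a=h^m$ with $\bar u<h<1$, the hole is macroscopic and $U_a\to\Pi_h$.
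- The plateau reaches the capacity $u=1$ in the limit exactly when $\liminf a^{1/m}\ge1$. This includes the fixed-$a$ regime of [1].

## 6. Conclusions

The bifurcating states and the mesas of (1.1) belong to one continuum. Outside an interval of bounded ratio around $a_c$, we have classified the single-peaked steady states and all global minimizers for every $m\ge1$. Inside this interval we have proved turning and bistability in the subcritical case, and located the transition point asymptotically.

The results are one-dimensional, and the stability statements are energetic. We have not determined the number or nondegeneracy of the folds, nor classified nonminimizing states with several peaks. Convergence of time-dependent solutions to $U_a$ is also left open.

## Appendix A. Shape of patterns and minimizers

*Proof of Lemma 2.1.* The bound $\ell\ge\bar uL$ follows from $u\le1$. On $(0,\ell)$, (2.2) and (2.5) give
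$$
F''(u(x))(-u'(x))=a\int_0^\ell G(x,y)\,\nu(dy). \tag{A.1}
$$
The set $\{u'<0\}$ is open and nonempty. It is also closed in $(0,\ell)$, by (A.1) and the positivity of $G$ near the diagonal. Hence it equals $(0,\ell)$.

For the second claim we use the rearrangement inequality on the circle [16]. It states that, for $j$ even and nonincreasing on $[0,L]$, the integral $\int_A\int_Bj(x-y)$ does not decrease when $A$ and $B$ are replaced by centred arcs of the same measures.

Let $u$ be a nonconstant minimizer. Its symmetric decreasing rearrangement $u^*$ is then also a minimizer, hence a pattern. For $\min u<s<\max u$, put $A_s=\{u>s\}$ and $\ell_s=|A_s|/2\in(0,L)$. Strict monotonicity of $u^*$ makes $\ell_s$ continuous. By the layer-cake formula and continuity, equality holds in the rearrangement inequality for $j=K$ and every pair $A_s,A_t$.

Write $K=K(L)+\int_0^L(-K'(r))\mathbf 1_{\{|x|<r\}}\,dr$. By (K), equality also holds for $j=\mathbf 1_{\{|x|<r\}}$, for almost every and hence every $r<r_0$. Take $t=s$ and differentiate in $r$. This gives
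$$
\|\mathbf 1_{A_s}-\mathbf 1_{A_s}(\cdot+r)\|_1=2r\quad\text{for small }r.
$$
Thus $\mathbf 1_{A_s}$ has total variation $2$, and $A_s$ is an arc up to a null set.

The function $K*\mathbf 1_{A_s}$ is symmetric and nonincreasing about the centre of $A_s$. If $|\ell_t-\ell_s|<r_0$, its slope at distance $\ell_t$ is $-G(\ell_t,\ell_s)<0$. Among sets of measure $2\ell_t$, its integral is then maximized only by the concentric arc. So the centre of $A_s$ is locally constant in $s$, hence constant, and $u$ is a translate of $u^*$. ∎

## Appendix B. Proof of the uniform profile estimates

Write $h=u(0)$ and $g=L-\ell$.

### B.1. Proof of Proposition 4.2(a)

By (2.5) and the mass constraint,
$$
\int_{\bar u}^hF''\le a\operatorname{osc}(K*u)\le Ca\|u-\bar u\|_1\le Ca(h-\bar u).
$$
Put $h=\bar u(1+f_0/m)$. For $0\le f\le f_0$ we have $F''(\bar u(1+f/m))\ge(1+f/m)^{m-1}F''(\bar u)$. Therefore
$$
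\int_0^{f_0}(1+f/m)^{m-1}df\le C\alpha f_0 .
$$
The integrand is at least $1$, so $\alpha\ge c$. For $m\ge2$ it is at least $1+f/2$, so $f_0\le C\alpha$. For $m<2$ we simply have $f_0\le2/\bar u\le C\alpha$. ∎

### B.2. Proof of Proposition 4.2(b)

Let $\delta=\frac14\min\{r_0,\bar uL,1\}$.

*Step 1: a lower bound near the edge.* For $0<d\le\delta$, let $I=[\ell-d,\ell-d/2]$. On $I\times I$ we have $t\le d/2\le\sigma$ in (2.1), so $G\ge K(t)-K(t+d)\ge c_0d^2/2$. Integrating (A.1) over $I$ gives
$$
F''(u(\ell-d))\,\nu(I)\ge\tfrac14c_0\,a\,d^3\,\nu(I),
$$
and $\nu(I)>0$ by Lemma 2.1.

Let $z_0=(1+\bar u)/2$. For $0<z\le z_0$ we have $F''(z)/F''(\bar u)\le(z/\bar u)^{m-1}/(1-z_0)$. Consequently, with $d_0=C\alpha^{-1/3}$,
$$
u(\ell-d)>z_0\qquad\text{or}\qquad\big(u(\ell-d)/\bar u\big)^{m-1}\ge(d/d_0)^3. \tag{B.1}
$$

*Step 2: a lower bound for the gap.* Take $\Lambda_0$ so large that $(\delta/d_0)^3\ge\sqrt\alpha$. Then (B.1) gives $u(\ell-\delta)\ge\bar u+c\tau$, and $u\ge\bar u$ on $[0,\ell-d_0)$. For $m=1$ these conclusions hold because only the first alternative is possible when $d>d_0$.

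For $d<d_0$ and $m\ge2$, (B.1) gives $1-u(\ell-d)/\bar u\le\frac6m\log(d_0/d)$. Hence
$$
\int_0^\ell(\bar u-u)_+\le6\bar ud_0/m .
$$
For $m<2$ the same bound follows from $u\ge0$. The mass constraint now yields
$$
c\tau\le\int_0^L(u-\bar u)_+=\int_0^L(\bar u-u)_+\le\bar u\,(g+6d_0/m).
$$
We have $1/m\le\tau$, and $d_0\to0$ as $\alpha\to\infty$. After increasing $\Lambda_0$, we conclude that
$$
g\ge c\tau,\qquad\|u-\bar u\|_1\le Cg. \tag{B.2}
$$
In particular, $u(\ell)=0$ and $p=a(K*u-K*u(\ell))$ on $[0,\ell]$.

*Step 3: bounds for $p$.* Applying (2.3) to $u-\bar u$ and using (B.2), we get $p\le Cag\rho$.

For the reverse bound, let $x,y\in[\ell-\delta,\ell]$, and put $\sigma'=\frac\delta L(L-\max\{x,y\})$. Then $\sigma'\le\min\{\sigma,\delta\}$ and $t+2\sigma'<r_0$. Also $\sigma'\ge\frac\delta Lg$ and $t+\sigma'\ge\frac\delta L(L-x)$. Hence
$$
G(x,y)\ge c_0\int_t^{t+2\sigma'}r^\gamma dr=2c_0\sigma'(t+\sigma')^\gamma\ge cg(L-x)^\gamma .
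$$
Since $\nu([\ell-\delta,\ell])=u(\ell-\delta)\ge\bar u$, (2.2) gives $p\ge cag\rho$ on $[\ell-\delta,\ell]$. This bound extends to $[0,\ell]$, because $p$ is nonincreasing and $\rho\asymp1$ on $[0,\ell-\delta]$. Thus $p\asymp ag\rho$.

*Step 4: an upper bound for the gap.* Write $h=\bar ue^{s/m}$ with $s>0$. From $h\ell\ge\bar uL$ we get $g\le L(1-\bar u/h)\le Ls/m$. By Step 3 and (2.4),
$$
\bar u^me^s=h^m\le p(0)\le Cag\le C\alpha\bar u^ms .
$$
Since $s\le e^{s/2}$, it follows that $s\le C\log\alpha$. Together with $g\le L$, this gives $g\le C\tau$ and proves (4.1). ∎

## Appendix C. Continuation and bistability

### C.1. Proof of Theorem 4.1(iii)

We use the following theorem of Dancer [17, Theorem 2]. Let $P$ be a closed cone in a real Banach space, with $P-P$ dense. Let $T:[0,\infty)\times P\to P$ be completely continuous, with $T(0,\cdot)=0$ and $T(\cdot,0)=0$. Suppose that $T(a,w)=aT_0w+o(\|w\|)$ locally uniformly in $a$, where $T_0$ is linear and compact with spectral radius $r>0$. Let $\Sigma$ consist of the solutions of $w=T(a,w)$ with $w\ne0$, together with the points $(a,0)$ for which $aT_0$ fixes a nonzero element of $P$. Then the component of $\Sigma$ containing $(1/r,0)$ is unbounded.

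Let $P\subset X$ be the cone of functions nonincreasing on $[0,L]$. The set $P-P$ contains all $C^1$ elements of $X$, so it is dense. Put $T(a,w)=S(\bar u+w)-\bar u$. By Section 2.3 and (2.2), this map is completely continuous and preserves $P$. It is smooth near $w=0$, with $T_0w=K*w/F''(\bar u)$ and $r=1/a_c$. No smoothness is needed where vacuum forms.

Every nonzero $w\in P$ has $\int w\cos kx>0$, so $aT_0w=w$ forces $a=a_c$. Thus $(a_c,0)$ is the only trivial point of $\Sigma$. The set $\Sigma$ is closed, since normalized solutions with $w\to0$ converge along a subsequence to such an eigenvector.

Let $\mathcal C$ be the unbounded component, shifted by $\bar u$. Since $0\le u\le1$, it is unbounded in $a$. By connectedness and part (ii), it contains every $(a,U_a)$ with $a\ge\Lambda a_c$.

Near $(a_c,\bar u)$, the set $\mathcal C$ lies on the half-curve $s\ge0$ of Theorem 3.1. It contains every point with $s>0$ small, since otherwise an initial piece would be open and closed in $\mathcal C$. Finally, $\mathcal C\cap\{a\le a_c\}$ is compact, so $a_f$ is attained. The bounds on $a_f$ follow from part (i) and Theorem 3.1(i). ∎

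### C.2. Proof of Theorem 4.1(iv)

Fix $a'\in(a,a_c)$, and put $R(w)=F(\bar u+w)-F(\bar u)-F'(\bar u)w$. Choose $\eta>0$ so that $R(w)\ge\frac12a'\widehat K_1w^2$ for $|w|\le\eta$. By convexity, $R(w)\ge\frac12a'\widehat K_1\eta|w|$ for $|w|>\eta$.

Split $w=u-\bar u$ as $w_1+w_2$, where $w_1=w\mathbf 1_{\{|w|\le\eta\}}$. Replacing $K$ by $K-\langle K\rangle$ does not change $\int w\,K*w$, so
$$
\int w\,K*w\le\widehat K_1\|w_1\|_2^2+C\|w\|_1\|w_2\|_1 .
$$
It follows that
$$
2\big(E[u]-E[\bar u]\big)\ge(a'-a)\widehat K_1\|w_1\|_2^2+\big(a'\widehat K_1\eta-Ca\|w\|_1\big)\|w_2\|_1 .
$$
This is positive when $\|w\|_1>0$ is small, which proves strict local minimality. Since $a>a_*$, a centred global minimizer provides $u_-$.

We obtain $u_+$ by a mountain-pass argument. By Helly's theorem, the convex set $\mathcal A^\downarrow$ is compact in $L^1$. Both $E$ and $D$ are continuous on it. Let $e_*$ be the infimum of $\max E$ over paths in $\mathcal A^\downarrow$ from $\bar u$ to $u_-$. Every such path crosses a fixed small sphere about $\bar u$, and this sphere is compact in $\mathcal A^\downarrow$. Hence $e_*>E[\bar u]$.

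Choose $N$ larger than both $\max D$ and the coefficient $Ca$ in (2.6). The continuous map
$$
u\mapsto u+\frac{D(u)}{2N}\big(S(u)-u\big)
$$
preserves $\mathcal A^\downarrow$, fixes $\bar u$ and $u_-$, and lowers $E$ by at least $D(u)^2/(4N)$.

Suppose that $D$ has no zero on $\{E=e_*\}$. By compactness, $D\ge\epsilon$ on $\{|E-e_*|\le\epsilon\}$ for some $\epsilon>0$. The map then sends a path with $\max E<e_*+\min\{\epsilon,\epsilon^2/(4N)\}$ to a path with $\max E<e_*$, which is impossible. So $S$ has a fixed point $u_+\in\mathcal A^\downarrow$ of energy $e_*$. It is nonconstant, and hence a pattern. ∎

## Appendix D. Proof of Theorem 4.3

*Rescaling.* Write $u=\bar u(1+f/m)$ with $\langle f\rangle=0$. Define $b_m$ by $b_m(0)=b_m'(0)=0$ and
$$
b_m''(f)=\frac{F''(u)}{F''(\bar u)}=\Big(1+\frac fm\Big)^{m-1}\frac{1-\bar u^m}{1-\bar u^m(1+f/m)^m}.
$$
Parseval's identity gives
$$
E[u]-E[\bar u]=\frac{2L\bar u^2F''(\bar u)}{m^2}\big(\langle b_m(f)\rangle-\alpha\mathcal Q(f)\big). \tag{D.1}
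$$
As $m\to\infty$ we have $\bar u^m\to0$, so $b_m''(f)/e^f\to1$ locally uniformly. Hence $b_m/b\to1$ locally uniformly, where $b(f)=e^f-1-f$.

*Upper bound.* Every fixed bounded $f$ of mean zero is admissible for large $m$. Thus (D.1) gives $\limsup a_*/a_c\le\alpha_\infty$.

*Lower bound.* Let $a_*/a_c<\alpha<2$, and let $u$ be a minimizer. By Lemma 2.1 and Proposition 4.2(a), we have $-m\le f\le C$.

For $f\le-R<0$, convexity gives $b_m(f)\ge|f|\,b_m(-R)/R$, whereas $b(f)\le|f|$. Also $b(-R)/R\to1$ as $R\to\infty$. Given $\epsilon>0$, choose first $R$ and then $m$ large. We obtain $b_m\ge(1-\epsilon)b$ on all of $[-m,C]$.

Since (D.1) is negative,
$$
(1-\epsilon)\big(\langle e^f\rangle-1\big)<\alpha\mathcal Q(f),
$$
and so $\alpha\ge(1-\epsilon)\alpha_\infty$. Letting $\alpha\downarrow a_*/a_c$ proves the convergence.

*Bounds for $\alpha_\infty$.* We use the classical outer-function argument behind Szegő's inequality. For bounded $f$ of mean zero, the function
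$$
\exp\Big(\sum_{n\ge1}\hat f_nz^n\Big)=1+\hat f_1z+\cdots
$$
is bounded and analytic in the unit disc, and its squared modulus on the boundary is $e^f$. Hence $\langle e^f\rangle\ge1+|\hat f_1|^2$. Now average $f$ over translations by multiples of $2L/n$, apply this inequality on the shorter period, and use Jensen's inequality. This gives $\langle e^f\rangle\ge1+|\hat f_n|^2$ for every $n$, and the lower bound follows.

Next take $f=s\big(1-\frac L\epsilon\mathbf 1_{\{|x|<\epsilon\}}\big)$ with $s>0$, and let $\epsilon\to0$. Since $K$ is Lipschitz, $\sum|\kappa_n|<\infty$. Thus $\mathcal Q(f)\to s^2\sum\kappa_n$, while $\langle e^f\rangle\to e^s$. The choice $s=8/5$ gives $(e^s-1)/s^2<1.55$.

Finally, for $f=\log|1+re^{ikx}|^2$ with $0<r<1$,
$$
\langle e^f\rangle-1=r^2,\qquad\mathcal Q(f)=r^2+\sum_{n\ge2}\frac{\kappa_nr^{2n}}{n^2}.
$$
If the first nonzero $\kappa_n$ with $n\ge2$ is positive, then $\mathcal Q(f)>r^2$ for small $r$. Hence $\alpha_\infty<1$. ∎

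## Appendix E. Proof of Theorem 5.1

(i) Since $m\tau\ge1$, (2.4) gives $a\tau\ge c\alpha\bar u^m$. So $H\ge\bar u$ when $\Lambda$ is large. Let $h=U_a(0)$. By (4.1),
$$
h^m=1-e^{-p(0)}\asymp\min\{1,a\tau\}=H^m,
$$
and hence $|h-H|\le C/m$.

Also by (4.1), $p(x)\ge\vartheta(x)p(0)$ on $[0,\ell]$, where $\vartheta(x)=c(\ell-x)^2\le1$. Concavity of $1-e^{-p}$ yields
$$
h\ge U_a\ge h\,\vartheta^{1/m}\ge h\Big(1+\frac{\log\vartheta}m\Big).
$$
Integrating, we obtain $\|U_a-H\mathbf 1_{[-\ell,\ell]}\|_1\le C/m$.

If $a\ge1$, then $\log\alpha\ge\max\{1,cm-C\}$, so $\tau\ge c$. For $a$ larger than a suitable constant we therefore have $H=1$ and $p\ge ca(\ell-x)$. Since
$$
m(1-\phi(p))\le-\log(1-e^{-p}), \tag{E.1}
$$
and the right side is integrable on $(0,\infty)$, we get $\int_0^\ell(1-U_a)\le C/(ma)$. Thus in all cases
$$
\|U_a-H\mathbf 1_{[-\ell,\ell]}\|_1\le\frac C{m(1+a)}.
$$
By the mass constraint, the same bound holds for $2|H\ell-\bar uL|=\|H\mathbf 1_{[-\ell,\ell]}-\Pi_H\|_1$. This proves (i).

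(ii) For $h_1\le h_2$ we have
$$
\|\Pi_{h_1}-\Pi_{h_2}\|_1=4\bar uL(1-h_1/h_2)\le4\bar uL\log(h_2/h_1).
$$
If $\alpha\ge\Lambda$, then $H\le h(a)\le m^{1/m}H$, and the claim follows from (i).

If $\alpha<\Lambda$, then $\bar u\le h(a)\le(Cm)^{1/m}\bar u$. In this case Proposition 4.2(a) gives $\|u-\Pi_{\bar u}\|_1\le4L(\max u-\bar u)\le C/m$ for every pattern, and the bound is trivial for $u=\bar u$. Lemma 2.1 covers the remaining minimizers.

(iii) For fixed $a$ and large $m$, we have $\alpha\ge\Lambda$, and $\tau$ is bounded away from zero. Hence $H\to1$. By the proof of (i), $U_a\to\Pi_1$ in $L^1$ and $\ell\to\bar uL$. Therefore $p\to p_\infty$ uniformly on $[-\bar uL,\bar uL]$. By (4.1) and $\ell\ge\bar uL$, the function $p$ is bounded below there by a fixed positive multiple of $\bar uL-|x|$.

Equality of the masses gives
$$
m\|U_a-\Pi_1\|_1=2\int_{-\bar uL}^{\bar uL}m\big(1-\phi(p)\big)\,dx .
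$$
In the interior of the interval, the integrand converges to $-\log(1-e^{-p_\infty})$. By (E.1) it has an integrable logarithmic majorant. Dominated convergence completes the proof. ∎
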